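# Heavy Particle Jet Identification with Flat Zest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized zest tags $W$, $Z$ and top jets using only the magnitudes of the constituents' momenta transverse to the jet axis. We determine how much gluon rejection this input can provide in the fixed-coupling double logarithmic cascade, with gluon self-branching included to all orders. The cascade has length $\ell\propto\ln(m/Q_0)$, where $m$ is the jet mass and $Q_0$ the cutoff. We show that multiplicity and every generalized zest have bounded rejection as $\ell$ grows. We then introduce *flat zest*, a closed-form observable with the same input, whose rejection grows as $\ell^{\kappa}$. The exponent is given exactly by the scalar charge of an Abelian Higgs vortex, and is at least $0.96$ for $W$ and $Z$ jets and $1.44$ for top jets. Flat zest has asymptotically the largest separation of all additive observables. No tagger with this input, including a neural network, can have an exponent more than three times as large. These results are asymptotic, and we claim no numerical gain at electroweak masses.

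## I. Introduction

The hadronic decay of a boosted heavy particle forms a single jet. Cuts on its mass and prong structure leave a QCD background that differs from the signal mainly in the color charge of the prongs. Budhraja and Jain [1] proposed to exploit the radiation pattern with the generalized zest

$$
\zeta_p=\frac{-1}{\ln\sum_i\exp\left(-\sum_j|\mathbf p_{Tj}|^p/|\mathbf p_{Ti}|^p\right)},\tag{1}
$$

where transverse momenta are measured from the jet axis. Zest itself is $p=1$, and $p=0$ is equivalent to multiplicity. Their simulations favored $p=0.3$–$0.5$. This gave a small gain over multiplicity for $Z$ jets and a larger one for top jets, where the performance approached that of some machine learning taggers.

Zest belongs to the class of observables that see only a list of momentum magnitudes. Other members are multiplicity [2], the angle-independent generalized angularities [3] and weighted energy fractions [4]. The strongest optimality result we know for this class is due to Bright-Thonney, Moult, Nachman and Prestel [5]. For independent eikonal emissions they show that nothing beats multiplicity, and beyond the eikonal limit they obtain linear combinations of moments.

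Independent emission omits the branching of the emitted gluons. This branching produces most of the particles and leads to Koba–Nielsen–Olesen (KNO) scaling [6–8], under which the relative fluctuations of multiplicity persist at arbitrarily high energy. With angular information one can avoid them by counting primary emissions [9,10]. Without angles, we know of no observable that has been shown to avoid them, and of no bound on what is possible.

We supply both in the double logarithmic approximation (DLA). At fixed signal efficiency, the background efficiency $\varepsilon_B$ behaves as follows for large $\ell$.

| Tagger | $\varepsilon_B$ | $W,Z$ | top |
|---|---|---|---|
| Multiplicity and $\zeta_p$, any $p\ge0$ | at least a positive constant | | |
| Flat zest | $\ell^{-\kappa+o(1)}$ | $\kappa\ge0.96$ | $\kappa\ge1.44$ |
| Any function of the magnitudes | at least $\ell^{-\bar\kappa+o(1)}$ | $\bar\kappa\le2.86$ | $\bar\kappa\le4.01$ |

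Section II defines flat zest. Section III specifies the cascade, and Sec. IV collects the formulas needed to solve it. We study zest as a filter in Sec. V and flat zest in Sec. VI. Section VII bounds more general taggers, Sec. VIII treats hadronization, and Sec. IX concludes.

## II. Flat Zest of a Jet

Let $\gamma_0^2=2C_A\alpha_s/\pi$, and define

$$
\ell=\gamma_0\ln\frac{m}{Q_0},\qquad u_i=\gamma_0\ln\frac{m}{|\mathbf p_{Ti}|},
$$

with $u_i$ clipped to $[0,\ell]$. For a parameter $\delta>0$, the *flat zest* of the jet is

$$
F=\sum_{i\in\text{Jet}}w_\delta(u_i),\qquad
w_\delta(u)=2K_0(r)+2\,\frac{u+\delta}{\ell-u+\delta}\,K_2(r),\tag{2}
$$

where $r=2\sqrt{(u+\delta)(\ell-u+\delta)}$ and $K_0,K_2$ are modified Bessel functions. Small $F$ is signal-like. For the asymptotic results we take $\delta=(\ln\ell)^3/\ell$.

Flat zest has the following properties.

1. It is invariant under boosts along the jet axis and needs no clustering. Like zest, it is not infrared and collinear safe.
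2. Its weight is roughly the inverse of the mean hump-backed spectrum, which behaves as $\exp(2\sqrt{u(\ell-u)})$ [8]. Hence the name.
3. As $\delta\to\infty$ it becomes proportional to multiplicity.
4. It is a superposition of power weights $e^{-qu}\propto|\mathbf p_T|^{q\gamma_0}$, with both signs of $q$.

For the last property, put $a=e^\eta$, $q=a-1/a$ and $c_a=(1+a^{-2})e^{-\ell/a}$. The integral representation of the Bessel functions gives

$$
w_\delta(u)=\int_{-\infty}^{\infty}d\eta\;e^{-2\delta\cosh\eta}\,c_a\,e^{-qu}.\tag{3}
$$

We will find that moments with well separated $\eta$ fluctuate almost independently. Generalized zest measures one of them, whereas flat zest averages over a range of $\eta$ of length about $2\ln\ell$.

## III. Cascade Details

We use the standard angular-ordered DLA cascade [8]. It describes the limit $\alpha_s\to0$ at fixed $\ell$ and fixed boost $E/m$.

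1. The jet has $k$ hard prongs at generic angles, with $k=2$ for $W,Z$ and $k=3$ for top. Each has transverse momentum of order $m$, so it sits at $u=0$.

2. A gluon carrying a fraction $x$ of its prong's energy has $|\mathbf p_T|\sim xm$, so $u=\gamma_0\ln(1/x)$. Its emission angle $\theta$ defines $t=\gamma_0\ln(m/E\theta)$. The cutoff restricts gluons to the Lund triangle $\mathcal T=\{u,t>0,\ u+t<\ell\}$.

3. A gluon at $(u,t)$ emits a Poisson process of unit density in the region $u'>u$, $t'>t$. The prongs together emit *primary* gluons with density $\rho=\sum_jC_j/C_A$.

4. The signal has quark prongs and the background has the same number of gluon prongs. Thus
$$
\rho_S=4k/9,\qquad\rho_B=k,\qquad\Delta\equiv\rho_B-\rho_S .
$$
The derivations hold for any $0<\rho_S<\rho_B$. Background jets whose prongs have the signal's color charges, such as $g\to q\bar q$, are indistinguishable from the signal in this model. Our efficiencies refer to the all-gluon component.

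5. A tagger sees the list $\{u_i\}$. It sees neither the $t_i$ nor the branching history.

We extend the cascade to the whole quadrant $u,t>0$, which changes nothing inside $\mathcal T$. The extended cascade is invariant in law under the boosts $(u,t)\to(cu,t/c)$. Adapted coordinates are $u=\sqrt A\,e^{-\eta}$ and $t=\sqrt A\,e^{\eta}$, with $du\,dt=dA\,d\eta$. At fixed $A$, the triangle covers a range of $\eta$ of length

$$
2\,\mathrm{arccosh}\frac{\ell}{2\sqrt A}\le2\ln\ell-\ln A,\tag{4}
$$

provided $A\le\ell^2/4$. Integrals without a displayed measure are over $du\,dt$.

## IV. Distributions of Additive Observables

Define

$$
\mathcal I(A)=I_0(2\sqrt A)\le e^{2\sqrt A},\qquad\mathcal K(A)=2K_0(2\sqrt A).
$$

Let $n(u,t)$ count the gluons with $u'<u$ and $t'<t$. Each of them can emit at $(u,t)$. Ordered in $u+t$, the gluons therefore form a self-exciting point process with conditional density $\rho+n$ [11]. Iterating the equation for the mean gives $\langle\rho+n\rangle=\rho\,\mathcal I(ut)$.

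Let $dN$ be the counting measure of the gluons. The difference $dM=dN-(\rho+n)\,du\,dt$ is a martingale measure. For a function $V(u,t)$, set

$$
Z[V]=\rho\int V+\int V\,dM .
$$

The martingale isometry [12] gives

$$
\langle Z[V]\rangle=\rho\int V,\qquad\mathrm{Var}\,Z[V]=\rho\int V^2\,\mathcal I(ut).\tag{5}
$$

By mean-square limits, $Z[V]$ is defined whenever both integrals converge absolutely.

Write $GV(u,t)=\int_u^\infty\!\int_t^\infty V$. For bounded $V$ of bounded support we have $\int Vn=\sum_iGV(u_i,t_i)$, and hence

$$
Z[V]=\sum_i(V-GV)(u_i,t_i).\tag{6}
$$

Given a bounded weight $w(u)$, the Volterra equation $V-GV=w$ on $\mathcal T$ has a unique bounded solution supported in $\mathcal T$. So every additive observable $\sum_iw(u_i)$ equals some $Z[V]$, apart from the constant contribution of the prongs.

For $w=c_ae^{-qu}$ the solution is

$$
V_a=e_a+a^{-2}e^{-(\ell-u)/a-a(\ell-t)},\qquad e_a\equiv e^{-au-t/a}.\tag{7}
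$$

Indeed, $\partial_u\partial_tV_a=V_a$, and on the edge $u+t=\ell$ we have $V_a=w$ and $\partial_tV_a=0$. These three conditions are equivalent to the Volterra equation.

The function $e_a$ satisfies $Ge_a=e_a$ on the quadrant. So does the superposition

$$
V_{U,T}=\int d\eta\;e^{-aU-T/a}\,e_a=\mathcal K\big((u+U)(t+T)\big),\qquad U,T>0.
$$

For either kind of function, $Z[V]\ge0$ and

$$
-\ln\big\langle e^{-\lambda Z[V]}\big\rangle_\rho=\rho\int\Big(1-\big\langle e^{-\lambda Z[V(u+\cdot,\,t+\cdot)]}\big\rangle_{\rho=1}\Big),\qquad\lambda\ge0.\tag{8}
$$

To see this, truncate $V$ to $u+t<R$. Every term in Eq. (6) is then nonnegative. Group the terms by primary ancestor and apply the exponential formula for the Poisson process of primaries. The resulting integrand is at most $\lambda V$, so we may let $R\to\infty$. The variables $Z[e_a]$ are additive martingale limits of the kind studied by Biggins [13].

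Integrating the series of $\mathcal I$ term by term gives

$$
\int e_a\,e_{a'}\,\mathcal I=\frac{1}{1+2\cosh(\eta-\eta')}\le\frac13,\qquad
v\equiv\int\frac{d\eta}{1+2\cosh\eta}=\frac{2\pi}{3\sqrt3}.\tag{9}
$$

This kernel is the known DLA two-particle energy correlation [8,14]. We will also need

$$
\int_0^\infty\mathcal K\,dA=1,\qquad\int_0^\infty\mathcal K^2\,\mathcal I\,dA=v.\tag{10}
$$

These follow by evaluating $\int e_1=1$ and $\int e_1\,\mathcal K\,\mathcal I=v$ in the coordinates $(A,\eta)$.

## V. Zest as Filter

Put $q=p/\gamma_0\ge0$, so that $a\ge1$. Let $W_\rho=Z[e_1]$, which has mean $\rho$ and variance $\rho/3$.

**Result 1.**

*(i) If $\ell\to\infty$ and $q/\ell\to0$, then $c_a/\zeta_p$ converges in law to $W_\rho$. The limit is independent of $p$ and is the KNO law of multiplicity.*

*(ii) For each $\varepsilon>0$ there is a $c>0$ such that, for all $\ell$ and all $p\ge0$, any cut $\zeta_p\ge\zeta_c$ with $\varepsilon_S\ge\varepsilon$ has $\varepsilon_B\ge c$.*

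*Derivation.* Let $z_i=e^{-qu_i}$ for the emitted gluons, $X=\sum_iz_i$ and $S=k+X$. The sum inside the logarithm in Eq. (1) equals

$$
e^{-S}\Big[k+\sum_ie^{-S(1/z_i-1)}\Big].
$$

Each term of the last sum is at most $z_i^S\le z_i$. Since $k\ge2$, it follows that

$$
\frac X2\le X-\ln\Big(1+\frac Xk\Big)\le\frac1{\zeta_p}-(k-\ln k)\le X.\tag{11}
$$

For (i), recall that $c_aX=Z[V_a]$. Write $s=au+t/a$ and $s'=(\ell-u)/a+a(\ell-t)$. Outside $\mathcal T$ we have $s\ge\ell/a$. Inside it we have $s'\ge\max(s,\ell/a)$. Also $\mathcal I\le e^s$ everywhere.

Both integrals in Eq. (5), applied to $|V_a1_{\mathcal T}-e_a|$, are therefore at most $2\int_{\ell/a}^\infty se^{-s}ds$, which tends to zero. So $c_aX-Z[e_a]\to0$ in mean square. By boost invariance, $Z[e_a]$ has the law of $W_\rho$. As $c_a\to0$, Eq. (11) proves (i).

For (ii), suppose that $\varepsilon_B\to0$ along a sequence of cuts with $\varepsilon_S\ge\varepsilon$. After passing to a subsequence, one of three cases holds.

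*Case 1: $\ell$ is bounded.* The likelihood ratio of the complete histories depends only on the Poisson number of primaries. Its second moment under the background is $\exp(\Delta^2\ell^2/2\rho_B)$. The Cauchy–Schwarz inequality then gives $\varepsilon_B\ge\varepsilon_S^2\exp(-\Delta^2\ell^2/2\rho_B)$.

*Case 2: $\ell\to\infty$ and $q/\ell\to0$.* The first two moments give $P(W_1>0)\ge3/4$. Equation (8) with $\lambda\to\infty$ then gives $P(W_\rho=0)=0$. So the threshold $c_a/\zeta_c$ must stay away from zero.

On the other hand, $P(W_\rho<x)>0$ for every $x>0$. With probability $e^{-\rho\sigma^2/2}$ there is no primary with $u+t<\sigma$. The conditional mean of $W_\rho$ is then $\rho(1+\sigma)e^{-\sigma}$, which is below $x$ for large $\sigma$. By (i), $\varepsilon_B$ stays away from zero.

*Case 3: $\ell\to\infty$ and $q\ge b\ell$ for some $b>0$.* Let $x=1/\zeta_c-(k-\ln k)$. Equation (11) gives $P_S(X\le2x)\ge\varepsilon$ and $\varepsilon_B\ge P_B(X\le x)$. We have $x>0$ for large $\ell$, since $P_S(X=0)\to0$.

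Write $\langle e^{-\lambda X}\rangle=e^{-\rho\Lambda(\lambda)}$, where $\Lambda$ is an integral over the position of a primary, as in Eq. (8). For $L>1$,

$$
\Lambda(L\lambda)\le\Lambda(\lambda)+(\ell/q)\ln L .
$$

The last term bounds the contribution of the strip $u<(\ln L)/q$ by its area. For the remaining primaries, a shift of $u$ absorbs the factor $L$, and their cascades are shorter than those at the shifted position.

At $\lambda=1/(2x)$ we have $e^{-\rho_S\Lambda(\lambda)}\ge\varepsilon/e$. Therefore

$$
\varepsilon_B\ge\langle e^{-L\lambda X}\rangle_B-e^{-L/2}\ge(\varepsilon/e)^{\rho_B/\rho_S}L^{-\rho_B/b}-e^{-L/2}.
$$

The right side is a positive constant for a sufficiently large fixed $L$.

Each case contradicts $\varepsilon_B\to0$. ∎

Thus no tuning of $p$, even one that depends on the jet mass, removes the saturation.

## VI. Flat Zest as Filter

The performance of flat zest is governed by the radial equation of the critically coupled Abelian Higgs vortex [15],

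$$
h''+\frac{h'}{r}=e^h-1,\qquad
h=2\nu\ln r+O(1)\ \ (r\to0),\qquad
h\simeq-2C_\nu K_0(r)\ \ (r\to\infty).\tag{12}
$$

Here $\nu>0$ is the winding number, which need not be an integer, and $C_\nu$ is the scalar charge. The solution is unique. The difference of two solutions is bounded, vanishes at infinity and obeys a maximum principle. The published value for unit winding is $C_1=1.7079$ [16].

**Result 2.** *At any fixed signal efficiency in $(0,1)$, an upper cut on $F$ has*

$$
\varepsilon_B=\ell^{-\kappa+o(1)},\qquad
\kappa=2\max_{\nu>0}\,(\rho_B\nu-\rho_SC_\nu)\ \ge\ \frac{\Delta^2}{v\rho_B}>0.\tag{13}
$$

### A. Derivation

*Removing the cutoff.* We drop the constant contribution of the prongs. By Eqs. (3) and (7), $F=Z[V]$, where on $\mathcal T$

$$
V=V_{\delta,\delta}+2\,\frac{\ell-t+\delta}{\ell-u+\delta}\,K_2(r'),\qquad r'=2\sqrt{(\ell-t+\delta)(\ell-u+\delta)}.
$$

On $\mathcal T$ we have $r'\ge2\sqrt{ut}$ and $r'\ge2\sqrt{\delta\ell}=2(\ln\ell)^{3/2}$. The second term of $V$, and its square times $\mathcal I$, are thus both $O(\ell^4e^{-r'})$.

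Outside $\mathcal T$, both $V_{\delta,\delta}$ and $V_{\delta,\delta}^2\,\mathcal I$ are $O(e^{-2\sqrt{\delta(u+t)}})$. Setting $Y=Z[V_{\delta,\delta}]$, Eq. (5) gives

$$
\langle(F-Y)^2\rangle=O(\ell^{-j})\quad\text{for every }j.\tag{14}
$$

Define

$$
H=\mathcal K(\delta^2)=2\ln(1/\delta)+O(1)=2\ln\ell-O(\ln\ln\ell).
$$

Equations (5) and (9), together with $e^{-2\delta\cosh\eta}\le1$, give

$$
\langle Y\rangle=\rho H,\qquad\mathrm{Var}\,Y\le\rho vH.\tag{15}
$$

The relative fluctuations therefore vanish. By Chebyshev's inequality, a cut with fixed signal efficiency lies at $\rho_SH+O(\sqrt H)$.

*The generating function.* By boost invariance, the law of $Z[V_{U,T}]$ at $\rho=1$ depends only on $A=UT$. Call this variable $Y_A$, and put $\Phi_\lambda(A)=-\ln\langle e^{-\lambda Y_A}\rangle$. Equation (8) becomes

$$
\Phi_\lambda(A)=\int_A^\infty dA'\,\ln\frac{A'}A\,\big(1-e^{-\Phi_\lambda(A')}\big),\qquad
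\langle e^{-\lambda Y}\rangle_\rho=e^{-\rho\Phi_\lambda(\delta^2)}.\tag{16}
$$

We have $\langle Y_A\rangle=\mathcal K(A)$ and, by Eq. (9), $\langle Y_A^2\rangle\le\frac43\mathcal K(A)^2$. Hence $\Phi_\lambda\le\lambda\mathcal K$ by Jensen's inequality, and $\Phi_\lambda\simeq\lambda\mathcal K$ at large $A$. At small $A$, Eq. (16) gives

$$
\Phi_\lambda(A)=\nu(\lambda)\ln\frac1A+O(1),\qquad
\nu(\lambda)=\int_0^\infty\big\langle1-e^{-\lambda Y_A}\big\rangle\,dA.\tag{17}
$$

Differentiating Eq. (16) twice gives $(A\Phi_\lambda')'=1-e^{-\Phi_\lambda}$. With $r=2\sqrt A$ and $h=-\Phi_\lambda$, this is Eq. (12), with winding number $\nu(\lambda)$ and scalar charge $\lambda$.

The function $\nu(\lambda)$ is increasing. It is unbounded because $P(Y_A>0)\ge3/4$ for all $A$. Its inverse is therefore $\nu\mapsto C_\nu$. By dominated convergence and Eq. (10), the derivative $\nu'(\lambda)=\int\langle Y_Ae^{-\lambda Y_A}\rangle\,dA$ decreases continuously from $1$ to $0$.

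*The background tail.* Equations (16) and (17) show that

$$
H^{-1}\ln\langle e^{-\lambda Y}\rangle_B\to-\rho_B\,\nu(\lambda).
$$

For each $x\in(0,\rho_B)$ there is a $\lambda>0$ with $\rho_B\nu'(\lambda)=x$. The Chernoff bound and the Gärtner–Ellis tilting argument at this $\lambda$ [17] give matching upper and lower bounds,

$$
P_B(Y\le xH)=e^{-H(J(x)+o(1))},\qquad J(x)=\max_{\lambda\ge0}\,[\rho_B\nu(\lambda)-\lambda x].
$$

The function $J$ is finite and convex, hence continuous at $x=\rho_S$. By Eq. (14), the probability that $|F-Y|>1$ is smaller than every inverse power of $\ell$. This proves the equality in Eq. (13).

Finally, insert $1-e^{-y}\ge y-y^2/2$ into Eq. (8). The two terms integrate to the mean and variance of the Poisson sum $Y$, so Eq. (15) gives $\nu(\lambda)\ge\lambda-v\lambda^2/2$. Maximizing over $\lambda$ gives the inequality in Eq. (13). ∎

### B. $W$, $Z$ and top quark jets

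Choosing $\nu=1$ in Eq. (13) gives

$$
\kappa\ge2k\left(1-\tfrac49C_1\right)>0.481\,k.
$$

Hence $\kappa>0.96$ for $W$ and $Z$ jets, and $\kappa>1.44$ for top jets. The last bound in Eq. (13), which needs no numerical input, gives $\kappa>0.25\,k$.

Together with Result 1, this shows that the rejection of flat zest exceeds that of the best generalized zest, and of multiplicity, by a factor that grows without bound.

## VII. Multivariate Analysis

We now ask what else can be extracted from the same list.

### A. Additive observables

The usual separation of an additive observable $Z[V]$ is

$$
\frac{(\langle Z\rangle_B-\langle Z\rangle_S)^2}{\mathrm{Var}_BZ}=\frac{\Delta^2}{\rho_B}\,Q,\qquad Q=\frac{(\int V)^2}{\int V^2\,\mathcal I}.
$$

This class contains all linear combinations of moments and of binned multiplicities. A single moment with $0\le q\ll\ell$ has $Q\to3$, by Sec. V.

**Result 3.** *Uniformly over bounded weights $w(u)$ of either sign,*

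$$
Q\le\frac{3\sqrt3}{\pi}\ln\ell+O(1).\tag{18}
$$

*Flat zest attains this bound up to $O(\ln\ln\ell)$.*

*Derivation.* The second statement follows from Eqs. (14) and (15), since $2/v=3\sqrt3/\pi$.

For the bound, put $j(A)=1-\mathcal K\mathcal I/v$. Equation (10) gives $\int_0^\infty\mathcal Kj\,dA=0$. Define

$$
\varphi(A)=-\mathcal I(A)\int_A^\infty\mathcal Kj\,dA'-\mathcal K(A)\int_0^A\mathcal Ij\,dA'.
$$

The Wronskian $A(\mathcal I'\mathcal K-\mathcal I\mathcal K')=1$ gives $(A\varphi')'-\varphi=j$. The Bessel asymptotics show that $\varphi$ and $\varphi'$ are bounded at large $A$. At small $A$ they give $\varphi=O(A\ln^2A)$ and $\varphi'=O(|\ln A|)$.

Take a smooth $\chi$ that equals $1$ on $[0,\frac12]$ and vanishes near $1$. Set $\psi=\chi((u+t)/\ell)\,\varphi(ut)$. This function vanishes on both axes, so $\psi=\int_0^u\!\int_0^t\psi_{ut}$. Therefore

$$
\int_{\mathcal T}V(\psi_{ut}-\psi)=\int_{\mathcal T}(V-GV)\,\psi_{ut}=\int_0^\ell du\;w(u)\,\big[\psi_u\big]_{t=0}^{t=\ell-u}=0.
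$$

With $g=1-\psi_{ut}+\psi$ we thus have $\int V=\int Vg$. The Cauchy–Schwarz inequality gives

$$
Q\le\int_{\mathcal T}g^2/\mathcal I.
$$

For $u+t<\ell/2$ we have $g=\mathcal K\mathcal I/v$. By Eqs. (4) and (10), this region contributes at most $(2/v)\ln\ell+O(1)$.

In the rest of the triangle, $g=O(1+|\ln A|)$, and the range of $\eta$ at fixed $A$ has length at most $2\,\mathrm{arccosh}\,2$. That region contributes $O(1)$. ∎

The growth in Eq. (18) is slow, and we can quantify this at finite $\ell$. For multiplicity, Eq. (7) gives $V\propto\cosh(\ell-u-t)$, and hence

$$
Q=\frac{3(\cosh\ell-1)}{\cosh\ell+2}.
$$

For any weight, the Cauchy–Schwarz inequality and $\mathcal I\ge(1+A/2)^2$ give

$$
Q\le\int_{\mathcal T}\frac1{\mathcal I}\le\frac\ell\beta\ln\frac{\beta+\ell/2}{\beta-\ell/2},\qquad\beta^2=2+\ell^2/4.
$$

The $Z$ mass corresponds to $\ell\approx3$, where the two expressions are $2.25$ and $2.69$. At that length no additive observable improves $\sqrt Q$ over multiplicity by more than $10\%$ in this model. This is consistent with the small gain for $Z$ jets reported in Ref. [1].

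### B. Arbitrary taggers

**Result 4.** *At fixed positive signal efficiency, every tagger that sees only $\{u_i\}$ has $\varepsilon_B\ge\ell^{-\bar\kappa+o(1)}$, where*

$$
\bar\kappa=2\left[\frac{\Delta}{\rho_S}-\ln\frac{\rho_B}{\rho_S}+\sqrt{\frac{2\Delta^3}{\rho_S}}\;\arctan\sqrt{\frac{\Delta}{2\rho_S+1}}\right].\tag{19}
$$

This gives $\bar\kappa<2.86$ for $W,Z$ jets and $\bar\kappa<4.01$ for top jets. In both cases $\bar\kappa<3\kappa$.

*Derivation.* We give the tagger more information, namely all points $(u_i,t_i)$, but still no branching history. Write $\mu=\rho_S+n$. The point-process likelihood formula [12] gives, under the signal,

$$
\ln\frac{dP_S}{dP_B}=\int_{\mathcal T}f(\mu)-\int_{\mathcal T}\ln\Big(1+\frac\Delta\mu\Big)\,dM,\tag{20}
$$

where

$$
f(\mu)=\Delta-\mu\ln\Big(1+\frac\Delta\mu\Big),\qquad0\le f(\mu)\le\frac{\Delta^2}{2\mu+\Delta}.
$$

*Occupation bound.* The law of $n(u,t)$ depends only on $A=ut$. We bound $m_j=\int_0^\infty P_S(n=j)\,dA$ by fixing $t=1$ and treating $u=A$ as time.

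With $j$ gluons present, the count jumps at rate $R_j=\rho_S+\sum_iy_i$, where $y_i=1-t_i$. So $m_j=\langle1/R_j\rangle$. The next gluon has a value $y$ with density

$$
\frac1{R_j}\Big[\rho_S\,1_{y<1}+\sum_i1_{y<y_i}\Big],\qquad y>0.
$$

Condition on the present configuration and put $\mu=\rho_S+j$. Concavity of the logarithm gives

$$
\Big\langle\frac{R_j}{R_j+y}\Big\rangle=\rho_S\ln\Big(1+\frac1{R_j}\Big)+\sum_i\ln\Big(1+\frac{y_i}{R_j}\Big)\le\mu\ln\Big(1+\frac1\mu\Big)\le\sqrt{\frac\mu{\mu+1}}.
$$

The last step uses $\ln(1+x)\le x/\sqrt{1+x}$. Since $R_{j+1}=R_j+y$ and $m_0=1/\rho_S$, the product of these factors telescopes to

$$
m_j\le\frac1{\sqrt{\rho_S(\rho_S+j)}}.\tag{21}
$$

Now let

$$
D=\int_0^\infty\langle f\rangle\,dA=\sum_jm_j\,f(\rho_S+j).
$$

Keep the term $j=0$ exactly. For $j\ge1$, use Eq. (21) and the bound on $f$. The resulting summand is convex in $j$, so its sum is at most its integral from $j=1/2$ to infinity. That integral is the arctangent term in Eq. (19), and so $2D\le\bar\kappa$.

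*Concentration.* By Eq. (4), the first term in Eq. (20) has mean at most $2D\ln\ell+O(1)$. The second has mean zero and variance at most $\Delta^2\int_{\mathcal T}\langle1/\mu\rangle$. This is $O(\ln\ell)$ by Eq. (21).

To control the fluctuations of the first term, split the integral at $A=A_0$. The part with $A>A_0$ is nonnegative, and its mean divided by $\ln\ell$ is arbitrarily small for large $A_0$. Markov's inequality applies to it.

For two points with $A,A'\le A_0$, the rectangles that define their counts overlap in an area of at most $A_0e^{-|\eta-\eta'|}$. Removing the primaries in the overlap, with their descendants, makes the two counts independent. This removal has an effect with probability at most $\rho_SA_0e^{-|\eta-\eta'|}$. As $f$ is bounded, the covariance is $O(e^{-|\eta-\eta'|})$. The part with $A\le A_0$ therefore has variance $O(\ln\ell)$.

It follows that, for every $\epsilon>0$, we have $dP_S/dP_B\le\ell^{\bar\kappa+\epsilon}$ with signal probability tending to one. Any selection then satisfies $\varepsilon_B\ge\ell^{-\bar\kappa-\epsilon}(\varepsilon_S-o(1))$. ∎

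Angles change the picture. The number of primaries is Poisson with mean $\rho\ell^2/2$, so counting them gives a rejection exponential in $\ell^2$ [9,10]. Flat zest does not compete with such taggers. Result 4 shows that, in this cascade, no observable built from momentum magnitudes can do so at large $\ell$.

## VIII. Hadronization Model Dependence

We model hadronization in the spirit of local parton–hadron duality [8]. Each parton yields a random number of detected hadrons, drawn independently from a fixed distribution with mean $b>0$ and variance $\sigma^2<\infty$. This also covers a constant tracking efficiency. The hadrons inherit the parton's $u$, because a finite factor in momentum shifts $u$ only by $O(\gamma_0)$.

The hadron-level flat zest then satisfies

$$
\langle(F_{\rm had}-bF)^2\rangle=\sigma^2\Big\langle\sum_iw_\delta(u_i)^2\Big\rangle\le\sigma^2\,\langle F\rangle\,\sup_uw_\delta.
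$$

In Eq. (2) we have $r\ge2\sqrt{\delta\ell}$, so $\sup_uw_\delta$ is smaller than every inverse power of $\ell$. Equation (14) therefore holds for $F_{\rm had}/b$, and the exponent $\kappa$ is the same for all models of this type.

Result 4 also persists, because the hadron list is obtained from the parton list by a random procedure common to signal and background.

## IX. Conclusion

In the double logarithmic cascade, generalized zest measures a single KNO variable, and its gluon rejection is bounded for every choice of $p$. The list of transverse momentum magnitudes contains of order $\ln\ell$ nearly independent variables of this kind. Flat zest averages them with a closed-form weight and reaches a rejection $\ell^{\kappa+o(1)}$, with $\kappa$ fixed by the vortex equation.

Its separation is asymptotically optimal among additive observables. Among all taggers with the same input, power-law growth is the best possible, and the exponent of flat zest is within a factor of three of the limit.

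The exact optimal exponent for nonlinear taggers remains open. We have not included running coupling, recoil, flavor change or pile-up, and we have performed no simulation. Whether a tuned $\delta$ improves on generalized zest at collider energies must therefore be tested separately.
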